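\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cF}{\mathcal F}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
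\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\allowdisplaybreaks[1]

\title[Stochastic energy-distance descent]{Global Convergence of Stochastic Energy-Distance Descent in Three Dimensions and for Gaussian Targets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study gradient descent for the maximum mean discrepancy with kernel $-|z|$ when the target is replaced, at step $k$, by a fresh minibatch and the step size is proportional to $k^{-1/2}$. All particles are moved by the same map, and there are no jumps and no diffusion. In dimensions two and three we prove almost sure convergence to any target with full support, a subcritical density and a finite second moment, from every nonatomic initial measure with a finite second moment. For $N$ distinct particles, the limiting error tends to zero as $N\to\infty$, uniformly in the initial configuration. An arbitrarily small unbiased perturbation of the minibatch removes the support condition. The same conclusions hold in every dimension for nondegenerate Gaussian targets with arbitrary covariance. These results follow from a theorem, valid in all dimensions, which says that sampling noise avoids all unstable critical points, however singular. Its proof combines a linear growth bound for critical measures, essential self-adjointness of their unbounded Hessians, and a linearization in duality with one smooth vector field.
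\end{abstract}
\maketitle

\section{Introduction}

Particle methods based on the energy distance are used to approximate and to generate probability distributions \cite{HGBS24,HWAH24}. The objective is convex under mixtures of measures, but in dimensions $d\ge2$ it is far from convex under transport. It has critical points carried by lower-dimensional sets, and the basic question is whether descent can be held near them.

Desai, Liu, Roplekar, and Rosenzweig \cite{DLRR26} remove this difficulty by adding jumps of unbounded range, which compare each particle with every point of space. We show that in the physical dimensions no such modification is needed for the algorithm that sees the target through a stream of samples. The error made in estimating the target force from a minibatch already drives the system away from every unstable critical point. In dimensions two and three, and for Gaussian targets in all dimensions, this leaves only the target.

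The noise in question is weak in two respects. It is common to all particles, so it neither diffuses nor regularizes the source. It also vanishes with the step size. The main idea is that, near an unstable critical point, the instability amplifies this noise until the system dissipates far more energy than the noise supplies. Since the energy is nonnegative, this can happen during only a vanishing fraction of the steps.

\subsection{Energy MMD and the ordinary gradient flow}
Write $\cM_a(\nu)=\int|x|^a\,d\nu$, and let $\mathcal P_a(\R^d)$ be the probability measures for which this is finite. Given a target $\mu$, the squared maximum mean discrepancy (MMD) for the kernel $-|z|$ is
\begin{equation}
 \cE(\rho)=-\frac12\iint|x-y|\,d(\rho-\mu)(x)\,d(\rho-\mu)(y),\qquad\rho\in\mathcal P_1(\R^d).
\end{equation}
It is nonnegative and vanishes only at $\rho=\mu$ \cite{SR13}. The gradient and Hessian of the norm are
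\begin{equation}
 e(z)=\frac z{|z|},\qquad A(z)=\frac{I-e(z)\otimes e(z)}{|z|},
\end{equation}
with $e(0)=0$ and $A(0)=0$. For a finite measure $\nu$, set
\begin{equation}
 g_\nu=e*\nu,\qquad A_\nu=A*\nu,\qquad U_\nu=|\cdot|^{-1}*\nu .
\end{equation}
The Wasserstein gradient flow of $\cE$ and its dissipation are
\begin{equation}\label{eq:flow}
 \partial_t\rho+\nabla\cdot(\rho v_\rho)=0,\qquad v_\rho=g_\rho-g_\mu,\qquad
 \cD(\rho)=\int|v_\rho|^2\,d\rho .
\end{equation}

Rosenzweig, Slep\v cev, and Wang \cite{RSW26} prove that solutions of \eqref{eq:flow} approach the set $\{\cD=0\}$, and that $\mu$ is its only absolutely continuous element with a finite first moment. The set has other elements. For a rotation-invariant target it contains the uniform measure on a sphere; see also \cite[Section~3.2]{DLRR26}. Convergence to $\mu$ is obtained in \cite{RSW26} under an unverified bound on the density that is uniform in time.

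\subsection{The sampling mechanism}
Fix a batch size $b\ge1$, an initial step $\gamma_1>0$, and $\beta\in[0,1]$. Let $Y_{k,i}$ have law $\mu$ and let $Z_k,Z_k'$ be standard Gaussian vectors, all independent. Define
\begin{equation}\label{eq:batch}
 \gamma_k=\frac{\gamma_1}{\sqrt k},\qquad
 \mu_k=\frac1b\sum_{i=1}^b\delta_{Y_{k,i}}+\beta\,(\delta_{Z_k}-\delta_{Z_k'}),\qquad k\ge1 .
\end{equation}
The case of main interest is $\beta=0$, where $\mu_k$ is an ordinary minibatch. The last term has mean zero and serves only to cover targets without full support. Starting from $\rho_1$, we iterate
\begin{equation}\label{eq:scheme}
 \rho_{k+1}=(T_k)_\#\rho_k,\qquad T_k(x)=x+\gamma_k\bigl(g_{\rho_k}(x)-g_{\mu_k}(x)\bigr).
\end{equation}
When $\rho_1=N^{-1}\sum_i\delta_{x_i}$ and $\beta=0$, this is plain stochastic gradient descent:
\begin{equation}
 x_i\longleftarrow x_i+\gamma_k\Bigl(\frac1N\sum_{j\ne i}\frac{x_i-x_j}{|x_i-x_j|}
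 -\frac1b\sum_{j=1}^b\frac{x_i-Y_{k,j}}{|x_i-Y_{k,j}|}\Bigr).
\end{equation}
We treat particles and continuous sources together by means of the quantity
\begin{equation}
 \iota(\rho)=(\rho\otimes\rho)\{x=y\}.
\end{equation}
It equals $0$ for a nonatomic measure and $1/N$ for $N$ distinct particles.

\begin{assumption}\label{ass}
Let $d\ge2$. The target is a density $\mu\in\mathcal P_2(\R^d)\cap L^p(\R^d)$ with $p>d/(d-1)$. Either $\supp\mu=\R^d$ or $\beta>0$. The initial measure $\rho_1\in\mathcal P_2(\R^d)$ is deterministic.
\end{assumption}

The moment and integrability conditions on $\mu$ are those of the convergence theorem of \cite{DLRR26}. Assumption~\ref{ass} is in force throughout.

\subsection{Main results}
Our first theorem needs no smoothness or shape condition on the target, no density for the source, and no smallness of $\gamma_1$ or of the initial energy. A single sample per step is enough.

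\begin{theorem}[Convergence in dimensions two and three]\label{thm:3d}
Let $d\in\{2,3\}$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\rho_1$ is nonatomic, then $\cE(\rho_k)\to0$ almost surely.
\item There are numbers $\eps_N\to0$, depending only on $\mu,b,\gamma_1,\beta$, with the following property. If $\rho_1$ is the empirical measure of any $N$ distinct points, then
\begin{equation}
 \limsup_{k\to\infty}\cE(\rho_k)\le\eps_N\qquad\text{almost surely}.
\end{equation}
\end{enumerate}
\end{theorem}

Both statements become false if $g_{\mu_k}$ is replaced by the exact force $g_\mu$. The critical spheres are then fixed points. So are the particle saddles constructed in \cite{RSW26}, whose empirical measures converge to a measure on a line.

\begin{theorem}[Convergence to Gaussian targets]\label{thm:gauss}
The conclusions of Theorem~\ref{thm:3d} hold in every dimension $d\ge2$ if $\mu$ is a Gaussian measure with an arbitrary positive definite covariance.
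\end{theorem}

Both theorems come from one dynamical statement, which holds for every target and every dimension.

\begin{definition}\label{def:stable}
Let $\cC$ be the set of nonatomic probability measures $\rho$ with $\cD(\rho)=0$. We call $\rho\in\cC$ \emph{stable} if, for $\rho$-a.e.\ $x$,
\begin{equation}\label{eq:stable}
 U_\rho(x)<\infty\qquad\text{and}\qquad A_\rho(x)\le A_\mu(x)\quad\text{as symmetric matrices}.
\end{equation}
The set of stable measures is denoted by $\cS$.
\end{definition}

The matrix $A_\mu-A_\rho$ is the spatial Hessian of the first variation of $\cE$. Thus \eqref{eq:stable} says that almost every particle satisfies the second-order condition for a minimum of the potential in which it moves. Clearly $\mu\in\cS$.

\begin{theorem}[Avoidance of unstable critical points]\label{thm:avoid}
Let $\cO\supset\cS$ be a narrowly open set of probability measures, and let $\eps>0$. There is $\delta>0$ such that, whenever $\iota(\rho_1)\le\delta$,
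\begin{equation}
 \limsup_{n\to\infty}\frac1n\#\{k\le n:\rho_k\notin\cO\}\le\eps\qquad\text{almost surely}.
\end{equation}
In particular, the limit is zero if $\rho_1$ is nonatomic.
\end{theorem}

Nothing is assumed about the structure of $\cC$. Its elements need not be isolated or have rectifiable support, and their Hessians may be unbounded operators with continuous spectrum. Nor do we assume that $\rho_k$ converges. The remaining ingredient is static.

\begin{proposition}[Rigidity of stable critical points]\label{prop:rigid}
If $d\le3$, or if $\mu$ is a nondegenerate Gaussian, then $\cS=\{\mu\}$.
\end{proposition}

The proof of Theorem~\ref{thm:avoid} compares two quantities. At step $k$ the noise adds at most $C\gamma_k^2$ to the expected energy. Near any point of $\cC\setminus\cS$, we show that the dissipation per step exceeds $\Lambda\gamma_k^2$ on average over a suitable window, with probability at least $1/2$, where $\Lambda$ is as large as we please. Only a bounded amplification of the noise is needed for this, so we never have to follow a trajectory until it has left the saddle.

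Even this much requires a linearization, and $\cE$ is not twice differentiable in any usable sense. We test the displacement against a single smooth vector field, which cancels the singularity of the kernel. That field must be an approximate eigenvector of the Hessian which the noise excites. To find it, we prove that every critical measure satisfies $\rho(B(x,r))\le Cr$, and deduce that smooth fields form a core for the Hessian.

\subsection{Prior and related work}
MMD flows were introduced for smooth kernels by Arbel, Korba, Salim, and Gretton \cite{AKSG19}, who give conditional convergence criteria and propose noise injection. For the distance kernel, the flow on the line is displacement convex \cite{Duo+24}. In higher dimensions, Boufad\`ene and Vialard \cite{BV23} study the Coulomb flow and the critical points of the energy distance. Chizat, Colombo, Colombo, and Fern\'andez-Real \cite{CCCF26} prove local convergence for Riesz kernels on the torus, and Lin and Rigollet \cite{LR26} prove global convergence to the uniform measure on closed manifolds. The closest works are \cite{RSW26} and \cite{DLRR26}, described above. From \cite[Section~3.3]{DLRR26} we take the second-moment identity and time-averaging argument that turn narrow convergence into MMD convergence. The unbiasedness of minibatch gradients of the energy distance was emphasized in \cite{Bel+17}.

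Avoidance of saddles by stochastic approximation in finite dimensions goes back to Pemantle \cite{Pem90} and Brandi\`ere and Duflo \cite{BD96}; see \cite{GHJY15,MHKC20} for later results. The observation that a trajectory either decreases the energy or stays localized is used in \cite{Jin+17}. That the intrinsic gradient noise suffices when it correlates with negative curvature is the theme of \cite{DKLH18}. We use both ideas. Those results require a regular Hessian and do not give bounds that are uniform in the number of particles for our kernel.

In Wasserstein space, Yamamoto, Kim, and Suzuki \cite{YKS25} escape saddles by Gaussian fields built from the Hessian; see also \cite{LS26}. They assume a Lipschitz Hessian, and that the spatial Hessian of the first variation vanishes at critical points. For the energy distance the latter term is the only source of instability, because the remaining part of the Hessian is nonnegative. Mean-field Langevin methods \cite{SWN23} use independent noise for each particle, which changes the objective by an entropy.

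Pointwise second-order conditions such as \eqref{eq:stable}, and their consequences for the dimension of minimizers, were studied for interaction energies by Balagu\'e, Carrillo, Laurent, and Raoul \cite{BCLR13}. The symmetrization over triangles in Lemma~\ref{lem:compact} is in the spirit of Melnikov's \cite{Mel95}. The three-dimensional rigidity proof uses Kato's inequality for measures \cite{BP04}, which contains the classical domination principle \cite{Lan72}. Its second step was suggested by Doob's observation that two integrable variables, each the conditional expectation of the other, are equal.

\subsection{Organization of the paper}
Section~\ref{sec:basic} contains the energy and moment estimates for the iteration. Section~\ref{sec:critical} studies critical measures and their Hessians and proves Proposition~\ref{prop:rigid}. Section~\ref{sec:escape} proves the dissipation estimate and the three theorems. Section~\ref{sec:conclusion} discusses what remains open. Appendix~\ref{app} proves the form of Kato's inequality that we use.

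\section{Basic estimates for the stochastic dynamics}\label{sec:basic}

Constants $C$ may depend on $\mu,b,\gamma_1,\beta$, but never on $\rho_1$. We write $\langle\cdot,\cdot\rangle_\rho$ and $\|\cdot\|_\rho$ for the inner product and norm of $L^2(\rho;\R^d)$. Let $\cF_k$ be generated by the samples with index less than $k$, and set
\begin{equation}
 E_k=\cE(\rho_k),\qquad D_k=\cD(\rho_k),\qquad v_k=v_{\rho_k},\qquad W_k=g_\mu-g_{\mu_k}.
\end{equation}
Then $T_k=\id+\gamma_k(v_k+W_k)$. The random fields $W_k$ are independent, identically distributed and centered, with $|W_k|\le4$ and $|v_k+W_k|\le4$.

The function $|z|^{-1}$ is locally in the dual of $L^p$. Hence $M:=\|U_\mu\|_\infty$ is finite and $A_\mu=Dg_\mu$ is uniformly continuous, with operator norm at most $M$. We repeatedly use
\begin{equation}\label{eq:e}
 |e(z+w)-e(z)|\le2|w|/|z|,\qquad z\ne0 .
\end{equation}
The Gaussian measure also has a bounded potential, so \eqref{eq:e} and $|W_k|\le4$ give
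\begin{equation}\label{eq:noise}
 \E|W_k(x)-W_k(x')|^2\le C|x-x'| .
\end{equation}

We first check that the iteration does not merge particles.

\begin{lemma}\label{lem:collision}
Almost surely, $\iota(\rho_k)=\iota(\rho_1)$ for every $k$.
\end{lemma}
\begin{proof}
Fix $x\ne x'$ and condition on all samples except $Y_{k,1}$. The equality $T_k(x)=T_k(x')$ places $Y_{k,1}$ in a level set of $y\mapsto e(x-y)-e(x'-y)$. This map is real analytic and nonconstant on the connected set $\R^d\setminus\{x,x'\}$, so its level sets are Lebesgue null. Integrate against $\rho_k\otimes\rho_k$ and use Fubini's theorem.
\end{proof}

The self-interaction is concave under displacements. This gives a descent inequality in which only the regularity of the target enters.

\begin{lemma}\label{lem:energy}
Let $C_0=8M\gamma_1^2$. Almost surely, there is a sequence $\eta_m\to0$ such that
\begin{equation}\label{eq:energy}
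 E_n+\sum_{k=m}^{n-1}\gamma_kD_k\le E_m+C_0\log\frac nm+\eta_m,\qquad n\ge m .
\end{equation}
\end{lemma}
\begin{proof}
We have $|z+w|\ge|z|+e(z)\cdot w$, and the Hessian of $|\cdot|*\mu$ is bounded by $M$. Since $e$ is odd, for $\xi\in L^2(\rho)$,
\[
 \cE\bigl((\id+\xi)_\#\rho\bigr)\le\cE(\rho)-\langle v_\rho,\xi\rangle_\rho+\tfrac M2\|\xi\|_\rho^2 .
\]
With $\zeta_k=-\langle v_k,W_k\rangle_{\rho_k}$, it follows that
\begin{equation}\label{eq:onestep}
 E_{k+1}+\gamma_kD_k\le E_k+\gamma_k\zeta_k+8M\gamma_k^2 .
\end{equation}
The $\zeta_k$ are martingale differences with $\zeta_k^2\le16D_k$. Multiply \eqref{eq:onestep} by $\gamma_k$, take expectations, and sum. Since $\gamma_k$ decreases and $E_k\ge0$,
\[
 \sum_k\gamma_k^2\,\E D_k\le\gamma_1E_1+8M\sum_k\gamma_k^3<\infty .
\]
Hence $\sum_k\gamma_k\zeta_k$ converges almost surely. Summing \eqref{eq:onestep} proves \eqref{eq:energy}.
\end{proof}

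We next control the energy of the last iterate by time averages of one bounded continuous observable,
\begin{equation}
 G(x)=\int y\cdot e(x-y)\,d\mu(y),\qquad|G|\le\cM_1(\mu).
\end{equation}
Symmetrization and the identity $x\cdot e(x-y)=|x-y|+y\cdot e(x-y)$ give $\int G\,d\mu=-\frac12\iint|x-y|\,d\mu\,d\mu$ and
\begin{equation}\label{eq:virial}
 \int x\cdot v_\rho\,d\rho=-\cE(\rho)-\int G\,d(\rho-\mu),\qquad\rho\in\mathcal P_1(\R^d).
\end{equation}

\begin{lemma}\label{lem:last}
Let $\mathfrak g=\limsup_n\frac1n\sum_{k\le n}\bigl|\int G\,d(\rho_k-\mu)\bigr|$. Almost surely,
\begin{equation}
 \limsup_{n\to\infty}E_n\le C\sqrt{\mathfrak g}.
\end{equation}
In particular, $\limsup_nE_n$ is bounded by a deterministic constant independent of $\rho_1$.
\end{lemma}
\begin{proof}
Put $\zeta_k'=\int x\cdot W_k(x)\,d\rho_k$. We have $\bigl|x\cdot e(x-y)-|x|\bigr|\le2|y|$, and $\mu-\mu_k$ has mass zero. Hence $|\zeta_k'|\le2\int|y|\,d|\mu-\mu_k|$, so the $\zeta_k'$ are martingale differences bounded in $L^2$. The series $\sum_kk^{-1/2}\gamma_k\zeta_k'$ converges almost surely, and Kronecker's lemma gives $\sum_{k\le n}\gamma_k\zeta_k'=o(\sqrt n)$. By \eqref{eq:virial},
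\[
 \cM_2(\rho_{k+1})\le\cM_2(\rho_k)-2\gamma_k\Bigl(E_k+\int G\,d(\rho_k-\mu)\Bigr)+2\gamma_k\zeta_k'+16\gamma_k^2 .
\]
Sum this inequality and divide by $t_n=\sum_{k\le n}\gamma_k\sim2\gamma_1\sqrt n$. Summation by parts, using that $\gamma_k$ decreases, yields
\[
 \limsup_{n\to\infty}\frac1{t_n}\sum_{k\le n}\gamma_kE_k\le\mathfrak g .
\]
Fix $\theta\in(0,1/2]$. The indices in $[(1-\theta)n,n]$ carry a fraction at least $\theta/2+o(1)$ of $t_n$. One of them therefore satisfies $E_m\le2\mathfrak g/\theta+o(1)$. By \eqref{eq:energy}, $\limsup_nE_n\le2\mathfrak g/\theta+2C_0\theta$. Optimize over $\theta$, using $\mathfrak g\le2\cM_1(\mu)$.
\end{proof}

\section{Critical measures and their stability}\label{sec:critical}

\subsection{Compactness and linear growth}
Small dissipation alone prevents both escape to infinity and concentration on sets of dimension less than one. No bound on the energy is needed.

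\begin{lemma}\label{lem:compact}
If $\cD(\rho_n)\to0$ and $\iota(\rho_n)\to0$, then $(\rho_n)$ is tight and all its narrow limit points belong to $\cC$. In particular, $\cC$ is narrowly compact. Every $\rho\in\cC$ belongs to $\mathcal P_1(\R^d)$ and satisfies
\begin{equation}\label{eq:growth}
 \rho(B(x,r))\le3Mr,\qquad x\in\R^d,\ r>0 .
\end{equation}
\end{lemma}
\begin{proof}
Let $\rho$ be any probability measure.

\emph{Step 1: Tails.}
Put $\Omega=\{|x|>R\}$ and $m=\rho(\Omega)$. For $x\in\Omega$ and $y\ne x$, inequality \eqref{eq:e} gives
\[
 1-e(x)\cdot e(x-y)=\tfrac12|e(x)-e(x-y)|^2\le2|y|^2/R^2 .
\]
Thus $\int_\Omega e\cdot g_\mu\,d\rho\ge m-2m\cM_2(\mu)R^{-2}$. On the other hand, symmetrizing on $\Omega^2$ and using $\iint_{\Omega^2}|e(x)-e(y)|^2\,d\rho\,d\rho\le2m^2$,
\[
 \int_\Omega e\cdot g_\rho\,d\rho\le m(1-m)+\frac12\iint_{\Omega^2}|e(x)-e(y)|\,d\rho\,d\rho\le m(1-m)+\frac{m^2}{\sqrt2}.
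\]
Subtracting gives $m^2/4\le2m\cM_2(\mu)R^{-2}+(m\cD(\rho))^{1/2}$, and therefore
\begin{equation}\label{eq:tail}
 \rho\{|x|>R\}\le16\cM_2(\mu)R^{-2}+4\cD(\rho)^{1/3}.
\end{equation}

\emph{Step 2: Balls.}
Let $Q$ be an open ball of radius $r$, put $m=\rho(Q)$, and consider
\[
 J=\iint_{Q^2}e(x-x')\cdot\bigl(g_\rho(x)-g_\rho(x')\bigr)\,d\rho(x)\,d\rho(x').
\]
Since $g_\rho=g_\mu+v_\rho$, we have $J\le2Mrm^2+2\cD(\rho)^{1/2}$.

The quantity $e(x-x')\cdot(e(x-y)-e(x'-y))$ is nonnegative by convexity of the norm. For distinct $x,x',y$, it is the sum of the cosines of the angles at $x$ and $x'$ in the triangle with these vertices. The three cosines of any triangle, possibly degenerate, have sum at least one. Keep only distinct triples in $Q^3$, which have mass at least $m^3-3\iota(\rho)$, and symmetrize. This gives $J\ge\frac23(m^3-3\iota(\rho))$, so
\begin{equation}\label{eq:ball}
 m^3\le3Mrm^2+3\cD(\rho)^{1/2}+3\iota(\rho).
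\end{equation}

\emph{Step 3: Limits.}
By \eqref{eq:tail}, the sequence $(\rho_n)$ is tight. By \eqref{eq:ball} and lower semicontinuity on open sets, every limit point $\rho$ satisfies \eqref{eq:growth}, and so is nonatomic. Along the corresponding subsequence, $g_{\rho_n}(x_n)\to g_\rho(x)$ whenever $x_n\to x$, because $e$ is bounded and continuous away from the origin. Thus $v_{\rho_n}\to v_\rho$ locally uniformly, and $\cD(\rho)=0$. For $\rho\in\cC$, inequality \eqref{eq:tail} gives a finite first moment.
\end{proof}

\subsection{The Hessian}
Fix $\rho\in\cC$. For a bounded H\"older field $\phi$ on $\R^d$, define
\begin{equation}\label{eq:H}
 L\phi(x)=\int A(x-y)\bigl(\phi(x)-\phi(y)\bigr)\,d\rho(y),\qquad H\phi=A_\mu\phi-L\phi .
\end{equation}
The integral converges by \eqref{eq:growth}. The operator $L$ is symmetric in $L^2(\rho)$, with
\begin{equation}\label{eq:form}
 \langle\phi,L\phi\rangle_\rho=\frac12\iint\bigl(\phi(x)-\phi(y)\bigr)\cdot A(x-y)\bigl(\phi(x)-\phi(y)\bigr)\,d\rho\,d\rho\ge0 .
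\end{equation}
The operator $H$ is the Hessian of $\cE$ along displacements. It can be unbounded, since $U_\rho$ is infinite on the support when $\rho$ is, for instance, uniform on a curve. Linear growth limits this divergence to a logarithm, which allows an estimate of Ovsyannikov type in the scale of H\"older spaces.

\begin{lemma}\label{lem:core}
The operator $H$ is essentially self-adjoint on $C_c^\infty(\R^d;\R^d)\subset L^2(\rho;\R^d)$. For $\phi\in C_c^\infty$, formula \eqref{eq:H} defines a bounded continuous field $H\phi$ on all of $\R^d$.
\end{lemma}
\begin{proof}
Let $|\phi|_\alpha=\sup|\phi|+\sup_{0<|x-x'|\le1}|\phi(x)-\phi(x')|/|x-x'|^\alpha$. We claim that
\begin{equation}\label{eq:scale}
 |L\phi|_{\alpha'}\le\frac C{\alpha-\alpha'}|\phi|_\alpha,\qquad\tfrac14\le\alpha'<\alpha\le\tfrac34 .
\end{equation}
Assume $|\phi|_\alpha=1$, so that $|\phi(x)-\phi(y)|\le2\min\{1,|x-y|^\alpha\}$. For $0<h\le1$, dyadic summation of \eqref{eq:growth} gives, with $z=x-y$,
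\[
 \int_{|z|\le3h}|z|^{\alpha-1}d\rho(y)\le Ch^\alpha,\quad
 \int_{|z|>h}|z|^{\alpha-2}d\rho(y)\le Ch^{\alpha-1},\quad
 \int_{|z|>h}\frac{d\rho(y)}{|z|}\le C\Bigl(1+\log\frac1h\Bigr).
\]
In particular $|L\phi|\le C$. Let $h=|x-x'|\le1$. The region $|x-y|\le2h$ contributes at most $Ch^\alpha$ to each of $L\phi(x)$ and $L\phi(x')$. Outside it, the difference of the two integrands is
\[
 A(x-y)\bigl(\phi(x)-\phi(x')\bigr)+\bigl(A(x-y)-A(x'-y)\bigr)\bigl(\phi(x')-\phi(y)\bigr),
\]
whose norm is at most $h^\alpha|z|^{-1}+Ch|z|^{\alpha-2}$. Hence $|L\phi(x)-L\phi(x')|\le Ch^\alpha(1+\log(1/h))$, and \eqref{eq:scale} follows.

Consider $L$ on the space of fields with $|\phi|_\alpha<\infty$ for some $\alpha\in(1/4,3/4]$. By \eqref{eq:scale}, this space is invariant. Applying \eqref{eq:scale} $n$ times with increments $1/(4n)$ gives
\[
 \|L^n\phi\|_\rho\le(4Cn)^n|\phi|_{3/4}\le(12C)^nn!\,|\phi|_{3/4}.
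\]
So every $\phi\in C_c^\infty$ is an analytic vector. Nelson's theorem \cite[Theorem~X.39]{RS75} states that a symmetric operator whose domain contains a total set of analytic vectors is essentially self-adjoint. It applies to $L$ on the H\"older domain.

A field in this domain is the pointwise limit of fields $\phi_n\in C_c^\infty$ with $|\phi_n|_\alpha$ bounded, by mollification and cutoff. Dominated convergence gives $\phi_n\to\phi$ and $L\phi_n\to L\phi$ in $L^2(\rho)$. Thus $C_c^\infty$ is a core. Adding the bounded symmetric operator $A_\mu$ preserves this property. The last assertion follows from \eqref{eq:scale} and the continuity of $A_\mu$.
\end{proof}

We also write $H$ for the self-adjoint closure. The strength of the noise in a direction $\phi\in L^2(\rho)$ is measured by the seminorm
\begin{equation}
 s(\phi)=\bigl(\E\langle\phi,W_1\rangle_\rho^2\bigr)^{1/2}\le4\|\phi\|_\rho .
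\end{equation}
The next lemma produces smooth approximate eigenvectors whose error is much smaller than the noise they receive. The gap between $n^{-1}$ and $n^{-1/2}$ in \eqref{eq:mode} drives the escape argument.

\begin{lemma}\label{lem:mode}
Let $\rho\in\cC\setminus\cS$. There are $0<\lambda_-<\lambda_+$ and $c>0$ such that, for every integer $n\ge1$, some $\lambda\in[\lambda_-,\lambda_+]$ and $\phi\in C_c^\infty(\R^d;\R^d)$ satisfy
\begin{equation}\label{eq:mode}
 \|\phi\|_\rho<1,\qquad\|H\phi+\lambda\phi\|_\rho<\frac{\lambda_+}n,\qquad s(\phi)>\frac c{\sqrt n}.
\end{equation}
\end{lemma}
\begin{proof}
\emph{Step 1: The noise detects gradients.}
We show that $s(\phi)=0$ implies $\langle\phi,\nabla u\rangle_\rho=0$ for all $u\in C_c^\infty$. The function $h(y)=\int\phi(x)\cdot e(x-y)\,d\rho(x)$ is continuous, and
\[
 s(\phi)^2=b^{-1}\Var h(Y_{1,1})+2\beta^2\Var h(Z_1).
\]
If this vanishes, $h$ is constant on $\R^d$ by Assumption~\ref{ass}. Away from the origin, the Fourier transform of $e$ is a nonzero multiple of $\omega|\omega|^{-d-1}$. Testing $h$ against Schwartz functions whose Fourier transforms vanish near the origin gives $\omega\cdot\widehat{\phi\rho}(\omega)=0$ for $\omega\ne0$. Hence $\nabla\cdot(\phi\rho)=0$.

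\emph{Step 2: The noise detects the negative spectrum.}
Suppose that $s$ vanishes on the spectral subspace of $H$ for $(-\infty,0)$. By Step~1, gradients are orthogonal to this subspace. Hence $\langle\nabla u,H\nabla u\rangle_\rho\ge0$ for all $u\in C_c^\infty$, real or complex. We show that $\rho$ is then stable.

Take a real $\chi\in C_c^\infty$, a unit vector $\theta$, and $u(x)=t^{-1}\chi(x)\exp(it\theta\cdot x)$. Then $\nabla u=i\theta\chi\exp(it\theta\cdot x)+O(1/t)$ uniformly. Discarding the pairs with $|x-y|\le r$ in \eqref{eq:form}, we obtain
\begin{multline*}
 \int\chi^2\,\theta\cdot A_\mu\theta\,d\rho+O\Bigl(\frac1t+\frac1{tr}\Bigr)\\
 \ge\iint_{|x-y|>r}\theta\cdot A(x-y)\theta\,\bigl[\chi(x)^2-\chi(x)\chi(y)\cos(t\theta\cdot(x-y))\bigr]\,d\rho\,d\rho .
\end{multline*}
By Fubini's theorem, for a.e.\ $\theta$ the set $\{x\ne y,\ \theta\cdot(x-y)=0\}$ is $\rho\otimes\rho$-null. For such $\theta$, average over $t\in[T,2T]$, let $T\to\infty$, and then let $r\to0$. The cosine term disappears. Since $\chi$ is arbitrary,
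\[
 \int\theta\cdot A(x-y)\theta\,d\rho(y)\le\theta\cdot A_\mu(x)\theta\qquad\text{for $\rho$-a.e.\ }x .
\]
Use this for a countable dense set of directions. That set contains a basis, and $A\ge0$ has trace $(d-1)/|z|$, so $U_\rho<\infty$ $\rho$-a.e. Continuity in $\theta$ then gives \eqref{eq:stable}, a contradiction.

\emph{Step 3: Spectral localization.}
By Step~2 and continuity of $s$, there is a unit vector $\phi_0$ with spectral support in a compact interval $[-\lambda_+,-\lambda_-]\subset(-\infty,0)$ and $s_0=s(\phi_0)>0$. Divide the interval into $n$ equal parts, and let $\phi_1,\dots,\phi_n$ be the corresponding orthogonal components of $\phi_0$. Then $\sum_js(\phi_j)\ge s_0$ and $\sum_j\|\phi_j\|_\rho\le\sqrt n$. Some nonzero $\phi_j$ therefore has $s(\phi_j)\ge s_0n^{-1/2}\|\phi_j\|_\rho$. Choose $-\lambda$ in its interval. The field $\phi_j/(2\|\phi_j\|_\rho)$ satisfies \eqref{eq:mode} with $c=s_0/4$. These inequalities are strict, so Lemma~\ref{lem:core} lets us replace it by a field in $C_c^\infty$.
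\end{proof}

\subsection{Rigidity of stable critical points}
In three dimensions $U_\rho$ is the Newtonian potential. Stability and the maximum principle say that $\rho$ is more spread out than $\mu$. Criticality, used with the same principle, gives the opposite comparison.

\begin{proof}[Proof of Proposition~\ref{prop:rigid} for $d\le3$]
Let $\rho\in\cS$. Taking traces in \eqref{eq:stable} gives $U_\rho\le U_\mu$ $\rho$-a.e. If $d=2$, we regard both measures as measures on a plane in $\R^3$. This preserves the last inequality, the bound $U_\mu\le M$, and the condition $v_\rho=0$ $\rho$-a.e. We therefore work in $\R^3$, and set
\[
 f(x)=\int|x-y|\,d(\mu-\rho)(y),\qquad\Delta f=2(U_\mu-U_\rho).
\]
By Fubini's theorem, $U_\rho$ is finite almost everywhere with respect to any finite measure that has a bounded potential. It is also finite $\rho$-a.e. This verifies the finiteness hypothesis of Lemma~\ref{lem:kato} in the first application below.

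\emph{Step 1: $f\le0$.}
Apply Lemma~\ref{lem:kato} to $\tau=\rho-\mu$. The set $\{U_\tau>0\}$ is $\rho$-null, so $\tau'\le0$, and hence $U_\rho\le U_\mu$ Lebesgue-a.e. Thus $f$ is subharmonic. The mean of $|x-y|-R$ over the sphere $|x-x_0|=R$ is bounded by $|y-x_0|$ and tends to zero as $R\to\infty$. Since $\rho,\mu\in\mathcal P_1$ have equal mass, the spherical means of $f$ about $x_0$ tend to zero. Hence $f(x_0)\le0$.

\emph{Step 2: $f\ge0$.}
Fix $x_0$ and a unit vector $\theta$, and put $\ell(y)=\theta\cdot(y-x_0)$. Let $\nu$ be the standard Gaussian centered at $x_0$. By reflection in $\{\ell=0\}$, the potential $U_{\ell\nu}$ has the strict sign of $\ell$. For $\eps>0$, set $\tau=\ell\,(\mu+\eps\nu-\rho)$. Since $\ell(y)=\ell(x)-\theta\cdot(x-y)$, we have $U_{|\tau|}\le|\ell|U_{\mu+\eps\nu+\rho}+2+\eps$, which is finite $|\tau|$-a.e. For the same reason,
\[
 U_\tau=\ell\,(U_\mu-U_\rho)+\theta\cdot v_\rho+\eps U_{\ell\nu}\qquad\rho\text{-a.e.}
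\]
The middle term vanishes $\rho$-a.e. Thus $U_\tau$ has the strict sign of $\ell$ at $\rho$-a.e.\ point where $\ell\ne0$. Lemma~\ref{lem:kato} gives
\[
 0\le\tau\{U_\tau>0\}\le\int\ell_+\,d(\mu+\eps\nu)-\int\ell_+\,d\rho .
\]
Let $\eps\to0$ and average over $\theta$. The average of $\ell_+(y)$ is a positive multiple of $|y-x_0|$, so $f(x_0)\ge0$.

We conclude that $f=0$, and therefore $8\pi(\rho-\mu)=\Delta^2f=0$.
\end{proof}

For Gaussian targets we take a weighted trace in \eqref{eq:stable}, with the covariance as the weight.

\begin{proof}[Proof of Proposition~\ref{prop:rigid} for Gaussian targets]
After a translation, $\mu$ is centered with covariance $\Sigma$. Let $\rho\in\cS$ and $\sigma=\rho-\mu$, and define
\[
 \kappa(z)=\tr(\Sigma A(z)),\qquad(\nu,\nu')_\kappa=\iint\kappa(x-y)\,d\nu(x)\,d\nu'(y).
\]
Condition \eqref{eq:stable} gives $(\sigma,\rho)_\kappa\le0$. It also gives $U_\rho\le M$ $\rho$-a.e., so $\iint|x-y|^{-1}\,d|\sigma|\,d|\sigma|<\infty$.

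Differentiating the formula $|z|=c\int_0^\infty(1-\exp(-t|z|^2))\,t^{-3/2}\,dt$ yields
\[
 \kappa(z)=c\int_0^\infty-\tr\bigl(\Sigma D^2_z\exp(-t|z|^2)\bigr)\,t^{-3/2}\,dt,\qquad z\ne0 .
\]
Each integrand has a nonnegative Fourier transform, and the integral of its absolute value is at most $C/|z|$. By Fubini's theorem, $(\sigma,\sigma)_\kappa\ge0$.

Gaussian integration by parts gives $G=-\kappa*\mu$. Since $v_\rho=0$ $\rho$-a.e., identity \eqref{eq:virial} becomes
\[
 \cE(\rho)=(\sigma,\mu)_\kappa=(\sigma,\rho)_\kappa-(\sigma,\sigma)_\kappa\le0 .
\]
Hence $\rho=\mu$.
\end{proof}

\section{Escape from unstable critical points and convergence}\label{sec:escape}

\subsection{Linearization against a smooth field}
The velocity need not depend in a Lipschitz way on a displacement in $L^2$. Its pairing with a smooth field is nevertheless differentiable, in the following sense. The lemma imposes no separation condition on the particles and no regularity on the displacement.

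\begin{lemma}\label{lem:linear}
Let $\rho_*\in\cC$, let $H$ be its Hessian, and let $\phi\in C_c^\infty(\R^d;\R^d)$. For a probability measure $\rho$ and $\xi\in L^2(\rho)$, put $\widetilde\rho=(\id+\xi)_\#\rho$. As $\rho\to\rho_*$ narrowly and $\|\xi\|_\rho\to0$,
\begin{equation}\label{eq:linear}
 \bigl\langle\phi,\,v_{\widetilde\rho}\circ(\id+\xi)-v_\rho\bigr\rangle_\rho=-\langle H\phi,\xi\rangle_\rho+o(\|\xi\|_\rho).
\end{equation}
\end{lemma}
\begin{proof}
Since $A_\mu$ is bounded and uniformly continuous, the target force contributes $-\langle A_\mu\phi,\xi\rangle_\rho+o(\|\xi\|_\rho)$. With $z=x-y$ and $w=\xi(x)-\xi(y)$, the self-interaction contributes
\[
 \frac12\iint\bigl(\phi(x)-\phi(y)\bigr)\cdot\bigl(e(z+w)-e(z)\bigr)\,d\rho(x)\,d\rho(y).
\]
Split the integral with a Lipschitz cutoff $0\le\psi_r\le1$ that vanishes for $|z|\le r$ and equals one for $|z|\ge2r$.

Since $\phi$ is Lipschitz, \eqref{eq:e} bounds the integrand by $C_\phi|w|$. The part with weight $1-\psi_r$ is therefore at most
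\[
 C_\phi\|\xi\|_\rho\,(\rho\otimes\rho)\{|z|\le2r\}^{1/2}\le C_\phi\|\xi\|_\rho\bigl(\sqrt r+o(1)\bigr),
\]
by narrow convergence and \eqref{eq:growth}.

In the other part we use $|e(z+w)-e(z)-A(z)w|\le C|w|^2/|z|^2$. It equals $\langle L^r_\rho\phi,\xi\rangle_\rho+O(\|\xi\|_\rho^2/r)$, where
\[
 L_\rho^r\phi(x)=\int\psi_r(x-y)A(x-y)\bigl(\phi(x)-\phi(y)\bigr)\,d\rho(y).
\]
For fixed $r$, this integrand is bounded and Lipschitz in $y$, uniformly in $x$. Hence $L^r_\rho\phi\to L^r_{\rho_*}\phi$ uniformly. Finally, $|L^r_{\rho_*}\phi-L\phi|\le C_\phi r$ by \eqref{eq:growth}. Take the limit in $\rho$ and $\xi$, and then let $r\to0$.
\end{proof}

\subsection{Excess dissipation}
For $T\ge1$, let $I_k(T)$ be the set of $\lceil T/\gamma_k\rceil$ consecutive integers beginning with $k$. It corresponds to a time interval of length about $T$ for the flow.

\begin{proposition}[Excess dissipation near an unstable critical point]\label{prop:excess}
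Let $\rho_*\in\cC\setminus\cS$ and $\Lambda\ge1$. There are $T\ge1$, a narrow neighborhood $\cU$ of $\rho_*$, and $k_*$ such that, for $k\ge k_*$, on the event $\{\rho_k\in\cU\}$,
\begin{equation}\label{eq:excess}
 \PP\Bigl(\sum_{j\in I_k(T)}\gamma_jD_j\ge\Lambda\sum_{j\in I_k(T)}\gamma_j^2\Bigm|\cF_k\Bigr)\ge\frac12 .
\end{equation}
\end{proposition}
\begin{proof}
Let $\lambda_\pm$ and $c$ be given by Lemma~\ref{lem:mode} for $\rho_*$. Constants $C_*$ below depend only on these three numbers. Fix a large integer $n$, to be chosen at the end. Take $\lambda$ and $\phi$ as in \eqref{eq:mode}, and set
\[
 T=1+\lambda_-^{-1}\log n .
\]
Suppose that no $\cU$ and $k_*$ exist for this $T$. By the Markov property, there is a sequence of starting indices $k\to\infty$ and deterministic starting measures $\rho_k\to\rho_*$ for which the probability in \eqref{eq:excess} is less than $1/2$. All limits below are taken along this sequence.

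Write $\gamma=\gamma_k$ and $I=I_k(T)=\{k,\dots,k'-1\}$. Inner products and norms refer to $\rho_k$. Since $k'-k=O(\sqrt k)$, we have $\gamma_j/\gamma\to1$ uniformly on $I$, and $\sum_I\gamma_j\to T$.

\emph{Step 1: Localization.}
Let $X_k=\id$, $X_{j+1}=T_j\circ X_j$, and $\xi_j=X_j-\id$. Then
\[
 \xi_j=\sum_{i=k}^{j-1}\gamma_i\,v_i\circ X_i+\sum_{i=k}^{j-1}\gamma_i\,W_i\circ X_i,\qquad\|v_i\circ X_i\|^2=D_i .
\]
With probability greater than $1/2$, the event in \eqref{eq:excess} fails. In that case Cauchy--Schwarz bounds the norm of the first sum by $2T\sqrt{\Lambda\gamma}$, for large $k$. The second sum is a martingale in $L^2(\rho_k)$ with second moment at most $32T\gamma$. By Doob's inequality, its norm exceeds $16\sqrt{T\gamma}$ at some step with probability at most $1/8$. Hence the event
\begin{equation}\label{eq:Omega}
 \Omega=\Bigl\{\max_{k\le j\le k'}\|\xi_j\|\le\varrho\Bigr\},\qquad\varrho=18T\sqrt{\Lambda\gamma},
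\end{equation}
has probability at least $3/8$.

\emph{Step 2: Localization constrains the noise.}
Put $p_j=\langle\phi,\xi_j\rangle$. The fields $\phi$ and $H\phi$ are bounded and continuous. So the first two inequalities in \eqref{eq:mode} also hold in $L^2(\rho_k)$ for large $k$. Since $\varrho\to0$, Lemma~\ref{lem:linear} gives, on $\Omega$,
\[
 p_{j+1}=(1+\lambda\gamma_j)p_j+\gamma_j\bigl(\langle\phi,v_k\rangle+r_j+\langle\phi,W_j\circ X_j\rangle\bigr),\qquad|r_j|\le\frac{2\lambda_+}n\varrho .
\]
Let $\pi_j=\prod_{i=k}^j(1+\lambda\gamma_i)^{-1}$. Then $\sum_I\pi_j\gamma_j\le1/\lambda$ by telescoping, and $\pi_{k'-1}\to\exp(-\lambda T)\le1/n$. Multiply the recursion by $\pi_j$ and sum, using $p_k=0$ and $|p_{k'}|\le\varrho$. We find that
\begin{equation}\label{eq:constraint}
 |S-a_k|\le\frac{C_*\varrho}n\quad\text{on }\Omega,\qquad\text{where }S=\sum_{j\in I}\pi_j\gamma_j\langle\phi,W_j\circ X_j\rangle
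\end{equation}
and $a_k=-\langle\phi,v_k\rangle\sum_I\pi_j\gamma_j$ is deterministic.

\emph{Step 3: The noise violates the constraint.}
Freeze the positions in $S$, setting $S^0=\sum_I\pi_j\gamma_j\langle\phi,W_j\rangle$. On $\Omega$, the difference $S-S^0$ equals
\[
 \sum_{j\in I}\pi_j\gamma_j\,\mathbf1_{\{\|\xi_j\|\le\varrho\}}\langle\phi,W_j\circ X_j-W_j\rangle .
\]
The summands are martingale differences. By \eqref{eq:noise}, this sum has second moment at most $CT\gamma\varrho=o(\gamma)$. Hence $\mathbf1_\Omega(S-S^0)/\sqrt\gamma\to0$ in probability.

The summands of $S^0$ are independent, centered, and bounded by $4\gamma$. Each realization of $W_j$ is bounded and continuous outside a finite set, which is $\rho_*$-null. Thus $\E\langle\phi,W_j\rangle^2\to s(\phi)^2$. By the Lindeberg central limit theorem, $S^0/\sqrt\gamma$ converges in law to a centered Gaussian with variance
\[
 s(\phi)^2\int_0^T\exp(-2\lambda t)\,dt\ge\frac1{C_*n}.
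\]
The distribution functions converge uniformly, and the limiting density is at most $C_*\sqrt n$. By \eqref{eq:constraint}, on $\Omega$ the variable $S/\sqrt\gamma$ lies in a deterministic interval of length $C_*T\sqrt\Lambda/n$. Consequently,
\[
 \limsup\PP(\Omega)\le C_*\sqrt\Lambda\,\frac{1+\log n}{\sqrt n}.
\]
If $n$ was chosen so that the right-hand side is less than $3/8$, this contradicts Step~1.
\end{proof}

\subsection{Convergence to the target}
We cover the steps spent away from $\cS$ by disjoint windows and compare their dissipation with the bound of Lemma~\ref{lem:energy}.

\begin{proof}[Proof of Theorem~\ref{thm:avoid}]
Fix $\Lambda\ge1$. By Lemma~\ref{lem:compact}, the set $\cC\setminus\cO$ is compact, and it contains no stable measure. Cover it by finitely many open neighborhoods $\cU_1,\dots,\cU_J$ from Proposition~\ref{prop:excess}. The open set $\cO\cup\cU_1\cup\dots\cup\cU_J$ contains $\cC$. By Lemma~\ref{lem:compact} again, there is $\delta>0$ such that every $\rho$ outside this set with $\iota(\rho)\le\delta$ has $\cD(\rho)\ge\delta$. Assume $\iota(\rho_1)\le\delta$. By Lemma~\ref{lem:collision}, the same bound holds at all steps.

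Take $k_0$ larger than the $J$ thresholds $k_*$ and such that $\Lambda\gamma_{k_0}\le\delta$. To each $k\ge k_0$ with $\rho_k\notin\cO$ we assign an $\cF_k$-measurable window. If $\rho_k$ lies in some $\cU_i$, we use the window of Proposition~\ref{prop:excess} for the first such $i$. Otherwise we use $\{k\}$. Call a window $I$ \emph{successful} if
\[
 \sum_{j\in I}\gamma_jD_j\ge\Lambda\sum_{j\in I}\gamma_j^2 .
\]
In either case, the window is successful with conditional probability at least $1/2$. Its cardinality is at most $C_\Lambda\sqrt k$, with a deterministic $C_\Lambda$.

Let $\tau_1$ be the first $k\ge k_0$ with $\rho_k\notin\cO$. Let $\tau_{l+1}$ be the first such $k$ after the end of the window $I^l$ assigned to $\tau_l$. These windows are disjoint and cover all $k\ge k_0$ with $\rho_k\notin\cO$. Put $w_l=\sum_{j\in I^l}\gamma_j^2$, and let $\chi_l$ be the indicator of success. Both are set to zero if $\tau_l=\infty$. The variables
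\[
 w_l\bigl(\chi_l-\E[\chi_l\mid\cF_{\tau_l}]\bigr)
\]
are martingale differences. Moreover $\sum_lw_l^2\le C_\Lambda'\sum_j\gamma_j^3<\infty$, so their sum converges almost surely.

For large $n$, the windows meeting $[n,2n)$ have consecutive indices and lie in $[n/2,4n)$. Summing over these windows gives, almost surely,
\[
 \sum_{\substack{n\le k<2n\\ \rho_k\notin\cO}}\gamma_k^2\le\sum_lw_l\le2\sum_lw_l\chi_l+o(1)
 \le\frac2\Lambda\sum_{n/2\le j<4n}\gamma_jD_j+o(1)\le\frac C\Lambda+o(1).
\]
The last inequality uses Lemmas~\ref{lem:energy} and~\ref{lem:last}. In particular, $C$ is independent of $\Lambda$, $\cO$ and $\rho_1$. Since $\gamma_k^2\ge\gamma_1^2/(2n)$ in this range,
\[
 \#\{n\le k<2n:\rho_k\notin\cO\}\le\bigl(C/\Lambda+o(1)\bigr)\,n .
\]
Sum over dyadic ranges, and choose $\Lambda$ so large that the resulting upper density is at most $\eps$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:3d} and~\ref{thm:gauss}]
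By Proposition~\ref{prop:rigid}, $\cS=\{\mu\}$. Given $\eps>0$, the set
\[
 \cO=\Bigl\{\rho:\Bigl|\int G\,d(\rho-\mu)\Bigr|<\eps\Bigr\}
\]
is narrowly open and contains $\cS$. Let $\delta$ be given by Theorem~\ref{thm:avoid}. If $\iota(\rho_1)\le\delta$, then $\mathfrak g\le(1+2\cM_1(\mu))\eps$ almost surely, and Lemma~\ref{lem:last} gives
\[
 \limsup_{k\to\infty}\cE(\rho_k)\le C\sqrt\eps\qquad\text{almost surely}.
\]
For a nonatomic $\rho_1$ this holds for every $\eps$, which proves (i). For $N$ distinct particles it holds as soon as $N\ge1/\delta$, and $\delta$ does not depend on their positions. Together with the deterministic bound in Lemma~\ref{lem:last} for the remaining $N$, this proves (ii).
\end{proof}

\section{Conclusions and further questions}\label{sec:conclusion}

For minibatch descent, the singular limits that obstruct the convergence theory of \eqref{eq:flow} can be excluded without changing the objective or allowing mass to jump. In every dimension, the iterates spend almost all their time near the stable critical measures. In dimensions two and three, and for Gaussian targets, the target is the only such measure. We make no claim that $\cS=\{\mu\}$ for general targets when $d\ge4$.

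We have not proved convergence of the noiseless flow \eqref{eq:flow} from bounded densities in three dimensions. Proposition~\ref{prop:rigid} shows that any other limit point is unstable. Our way of using the instability, however, needs a noise that is continually renewed and satisfies $\sum_k\gamma_k^2=\infty$. Square-summable steps would require a version of Proposition~\ref{prop:excess} in which $\Lambda$ grows as the step decreases.

The compactness argument gives no rate in $k$ and no explicit bound for $\eps_N$. Quantitative forms of Lemma~\ref{lem:mode} and Proposition~\ref{prop:rigid} would be the first step toward both. It would also be useful to allow $\beta=0$ for compactly supported targets, or to use random slicing \cite{HWAH24} as the only source of noise. For $\beta=0$, the full support of $\mu$ enters only in Step~1 of Lemma~\ref{lem:mode}.

\appendix
\section{Auxiliary results}\label{app}

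The following is a consequence of Kato's inequality for measures \cite{BP04}. We include a proof in the form that we need.

\begin{lemma}\label{lem:kato}
Let $\tau$ be a finite signed measure on $\R^3$ such that $U_{|\tau|}<\infty$ $|\tau|$-a.e., and let $\tau'$ be its restriction to $\{U_\tau>0\}$. Then
\begin{equation}
 (U_\tau)_+\le U_{\tau'}\quad\text{Lebesgue-a.e.},\qquad\text{and}\qquad\tau\{U_\tau>0\}\ge0 .
\end{equation}
\end{lemma}
\begin{proof}
Let $u=U_\tau$, and let $u_\eps$ and $\tau_\eps$ be the convolutions with a radial mollifier $\eta_\eps$ supported in $B(0,\eps)$. Let $\Psi$ be smooth and convex, with $\Psi=0$ on $(-\infty,0]$ and $\Psi'=1$ on $[\delta,\infty)$. Since $-\Delta u_\eps=4\pi\tau_\eps$, we have $-\Delta\Psi(u_\eps)\le4\pi\Psi'(u_\eps)\tau_\eps$. For a nonnegative $\chi\in C_c^\infty$, this gives
\[
 -\int\Psi(u_\eps)\Delta\chi\,dx\le4\pi\int\eta_\eps*\bigl(\chi\Psi'(u_\eps)\bigr)\,d\tau .
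\]
If $|x'-x|\le\eps$, then $(\eta_\eps*|\cdot|^{-1})(x'-y)\le C|x-y|^{-1}$. By dominated convergence, $\sup_{|x'-x|\le\eps}|u_\eps(x')-u(x)|\to0$ at every $x$ with $U_{|\tau|}(x)<\infty$. The right-hand side therefore converges to $4\pi\int\chi\Psi'(u)\,d\tau$. The left-hand side converges because $u_\eps\to u$ in $L^1_{\mathrm{loc}}$.

Letting $\delta\to0$ gives $-\Delta u_+\le4\pi\tau'$. Thus $u_+-U_{\tau'}$ is subharmonic. Its averages over large balls tend to zero, so it is nonpositive a.e. In particular $U_{\tau'}\ge0$ a.e. Finally, $R$ times the average of $U_{\tau'}$ over $B(0,R)$ converges to $\frac32\tau'(\R^3)$, which proves the second assertion.
\end{proof}

\end{document}
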